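# Constraints on the Speed of Gravitational Waves below the LIGO-Virgo Band from Causality and the Absence of Dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The LIGO-Virgo catalogs show no dispersion of gravitational waves above about 20 Hz. It has been thought that the waves could nevertheless have a different speed at lower frequencies, provided that the transition is sharp. We show that no stable, causal theory allows this, for any number of additional fields and on a time-dependent background. The proof uses a sum rule in which the transmission at one frequency bounds the departure from luminal propagation in every other band. With the GWTC-4.0 graviton mass bound, a speed deviation that persists across a band of width $\Delta f\le1$ Hz is at most $2.9\times10^{-16}\,(\mathrm{Hz}/\Delta f)^2$. At 0.1 mHz this is five orders of magnitude below the binary pulsar limit, or three orders if we allow for amplification and for 10% departures from the waveform template. We also prove that a speed which approaches that of light faster than $f^{-2}$ must equal it at all frequencies.

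## 1 Introduction

Binary black hole signals travel over cosmological distances, which makes them sensitive probes of dispersion. Using the phenomenological dispersion relation of Ref. [1], the tests of general relativity (GR) with GWTC-1 found no dispersion and gave $m_g\le4.7\times10^{-23}\,\mathrm{eV}/c^2$ [2]. The GWTC-4.0 analysis tightened this to $1.92\times10^{-23}\,\mathrm{eV}/c^2$ [3].

Much less is known below the detector band. The Hulse-Taylor pulsar bounds the speed at the $10^{-2}$ level near $10^{-4}$ Hz [4], and there is no direct measurement between the pulsar band and 10 Hz. This gap matters because effective theories of dark energy break down at or below about 260 Hz.

De Rham and Melville [5] pointed out that such theories could have nonluminal waves at low frequency and luminal waves in the detector band. They estimated that a power-law return to the speed of light would be strongly constrained, but argued that the return could be arbitrarily fast. Harry and Noller [6] bounded power-law tails with GW170817 and likewise left sharp transitions open. Baker et al. [7] forecast tests of a step at 1 Hz using the future LISA mission.

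Here we show that existing observations already constrain such transitions, whatever their shape. This extends the propagation test of Refs. [2,3] by several decades in frequency. It does not lower the graviton mass bound, which is one of our inputs, and we do not reanalyze any detector data.

Our method descends from the sum rules for passive systems [8–10] and from the analyticity implied by microcausality [11–13]. The closest results bound the small-wavenumber expansion of a single dispersion branch in a stationary medium [14–16]. In particular, Ref. [14] shows that a branch which is luminal at zero wavenumber has no higher-order corrections. We instead work downward from high frequencies and do not assume an isolated branch. The new step is a sum rule that is additive along the path of the wave.

## 2 Observations

We set $c=\hbar=1$ and write $k=2\pi f$ for the comoving wavenumber. We use two published results:

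- The 90% credible bound on the graviton mass from GWTC-4.0 [3]. It corresponds to $m_g=2\pi f_g$ with $f_g\le4.643\times10^{-9}$ Hz.
- The bound from GW170817 and its gamma-ray burst [17]. The gravitational waves were slower than light by a fraction of at most $3\times10^{-15}$, over a distance of at least 26 Mpc.

The first result assumes a one-parameter template, and it is insensitive to a constant shift in arrival time. We therefore give three versions of our constraint in Sec. 5. One adopts the template, one allows departures from it, and one uses only the measured arrival time.

## 3 Waveforms and propagation

We consider linear plane waves traveling along $x$ on a homogeneous background, with conformal time $t$. The metric perturbation, its derivatives and all fields that mix with it form a vector $\psi(t,x)$ in a separable Hilbert space. Let $U(t',t)$ evolve $\psi$ from $t$ to $t'=t+\tau$. We make two assumptions.

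**Stability.** In the energy norm $(\int\|\psi\|^2dx)^{1/2}$, we have $\|U(t',t)\|\le e^{\gamma\tau}$ for some $\gamma\ge0$.

**Causality.** Data that vanish for $x>x_0$ at time $t$ vanish for $x>x_0+\tau$ at time $t'$. We call $x=x_0+\tau$ the front.

By the usual energy estimate, both assumptions hold for every system

$$\partial_t\psi+V(t)\,\partial_x\psi=W(t)\,\psi,\qquad V=V^\dagger\le1,\qquad W+W^\dagger\le2\gamma .$$

This class includes massive gravitons, resonant and absorbing media, and mixing with other propagating fields, at any coupling strength. GR has this form with $\psi=a(\partial_th,\partial_xh)$ and $\gamma=\max(\partial_ta/a)$, where $a$ is the scale factor. In GR, $\gamma$ comes only from the backscattering term that geometric optics drops. A passive medium in that approximation has $\gamma=0$.

For modes $e^{ikx}$, define

$$S(t',t;k)=e^{-\gamma\tau}e^{ik\tau}\,U(t',t;k).$$

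Stability gives $\|S\|\le1$ for real $k$. Causality says that the position-space kernel of $S$ is supported on $x\le0$. By the Paley-Wiener theorem in the form of Ref. [11], $S$ then extends analytically to $\operatorname{Im}k>0$ with $\|S\|\le1$. At $z=k_0+ib$ with $b>0$, its matrix elements are the averages of their real-$k$ values against the Poisson kernel

$$P_z(k)=\frac{b}{\pi|k-z|^2}.$$

The composition law $S(t'',t)=S(t'',t')S(t',t)$ also holds at $z$, since bounded analytic functions are fixed by their boundary values.

Let $g$ be the unit vector that represents a pure right-moving gravitational wave. The factor by which propagation multiplies the GR waveform is $e^{\gamma\tau}T$, where

$$T(t',t;k)=\langle g,S(t',t;k)\,g\rangle .$$

For example, the massive graviton template for a source at comoving distance $D$ is

$$e^{\gamma\tau}T=e^{-i\Omega/k},\qquad \Omega=\tfrac12m_g^2\int a^2dt\le\tfrac12m_g^2D. \tag{1}$$

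Its group delay is $\Omega/k^2$.

To describe a different band, let $B$ be an interval of wavenumbers of length $|B|=2\pi\Delta f$, and define

$$\bar S=\frac1{|B|}\int_BS(t',t;k)\,dk,\qquad L=\|\bar Sg\| .$$

For $\gamma=0$, $L^2$ is the fraction of the energy of a wave packet filling $B$ that keeps its shape and keeps pace with the front. Luminal propagation gives $L=1$. A packet that is displaced from the front by much more than its own length has $L\approx0$.

## 4 Consistency of low- and high-frequency propagation

Divide the path at times $t_0<\dots<t_N$, where $t_N$ is today. Write $S_j$, $\bar S_j$ and $L_j$ for the quantities belonging to the segment $[t_j,t_{j+1}]$. For $0\le L\le\theta\le1$, let

$$\Psi_\theta(L)=1-\cos(\arccos L-\arccos\theta),$$

and set $\Psi_\theta(L)=0$ for $L>\theta$. This function is continuous and nonincreasing in $L$, and $\Psi_1(L)=1-L$.

**Theorem 1.** *Suppose that $|T(t_N,t_j;z)|\ge\theta>0$ for all $j$, at a single point $z=k_0+ib$ with $b>0$. Then, for every band $B$,*

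$$\sum_{j=0}^{N-1}\Psi_\theta(L_j)\le\frac{\pi R^2\tau_*}{|B|},\qquad \tau_*=\frac{\ln(1/\theta)}{b},\qquad R=\sup_{k\in B}|k-z|. \tag{2}$$

The right-hand side does not depend on how the path is divided. It therefore limits the number of times that a packet in $B$ can be left behind by the front.

*Proof.* Evolve the detected state backward at the complex wavenumber $z$:

$$\phi_N=g,\qquad\phi_j=S_j(z)^\dagger\phi_{j+1}.$$

Then $\langle\phi_j,g\rangle=T(t_N,t_j;z)$, so $\theta\le\|\phi_j\|\le1$. Put $e_j=\phi_j/\|\phi_j\|$ and $r_j=\|\phi_j\|/\|\phi_{j+1}\|$. These satisfy

$$|\langle e_j,g\rangle|\ge\theta,\qquad\langle e_{j+1},S_j(z)e_j\rangle=r_j,\qquad\prod_jr_j=\|\phi_0\|\ge\theta .$$

The function $u_j(k)=1-\operatorname{Re}\langle e_{j+1},S_j(k)e_j\rangle$ is bounded, harmonic and nonnegative. Its Poisson average is $u_j(z)=1-r_j\le-\ln r_j$. Summing over the segments gives the sum rule

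$$\sum_j\int_{-\infty}^{\infty}P_z(k)\,u_j(k)\,dk=\sum_j(1-r_j)\le\ln(1/\theta).$$

Every integrand is nonnegative, and $P_z\ge b/(\pi R^2)$ on $B$. Keeping only this band, we find

$$\sum_j\left(1-\operatorname{Re}\langle e_{j+1},\bar S_je_j\rangle\right)\le\frac{\pi R^2\tau_*}{|B|}. \tag{3}$$

It remains to show that each term in Eq. (3) is at least $\Psi_\theta(L_j)$. This is immediate if $L_j>\theta$, so assume $L_j\le\theta$.

Let $v=\bar S_j^\dagger e_{j+1}$, so that $\|v\|\le1$ and $|\langle v,g\rangle|\le L_j$. Define angles in $[0,\pi/2]$ by $\cos\xi=|\langle v,g\rangle|$ and $\cos\beta=|\langle e_j,g\rangle|$. They obey

$$\xi\ge\arccos L_j\ge\arccos\theta\ge\beta .$$

Splitting $v$ and $e_j$ into parts along and orthogonal to $g$ gives

$$|\langle v,e_j\rangle|\le\cos\xi\cos\beta+\sin\xi\sin\beta=\cos(\xi-\beta)\le1-\Psi_\theta(L_j).$$

Since $\langle v,e_j\rangle=\langle e_{j+1},\bar S_je_j\rangle$, this proves Eq. (2). ∎

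Nothing was assumed about the propagation at frequencies between $B$ and $k_0$.

## 5 Constraints on the speed of gravitational waves

We say that the speed in $B$ deviates by at least $\delta(t)\ge0$ if, for every portion $[t,t']$ of the path and all $k\in B$,

$$S(t',t;k)\,g=\sum_ne^{i\varphi_n(k)}w_n+\rho(k),\qquad|\varphi_n'(k)|\ge\int_t^{t'}\delta\,dt. \tag{4}$$

Here the $w_n$ are orthogonal and independent of $k$, with $\sum_n\|w_n\|^2\le1$. Each $\varphi_n'$ is continuous and monotonic in $k$, and $\|\rho\|\le\epsilon$.

The derivative $\varphi_n'$ is the lag of mode $n$ behind the front, so Eq. (4) covers group speeds on either side of the speed of light. A single wave with constant speed $1-\delta$ is the simplest example. The remainder $\rho$ allows for a small frequency-dependent admixture of other fields. We write $D=t_N-t_0$ and $\bar\delta=D^{-1}\int\delta\,dt$.

**Corollary.** *Suppose that Eq. (4) holds with $\epsilon<\theta/2$, that $B\subset[0,2k_0]$, and that $|T(t_N,t;z)|\ge\theta$ for every $t$ on the path. Then*

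$$\bar\delta\le\frac{4}{\theta|B|D}\left[1+\frac{\pi|z|^2\tau_*}{|B|\,\Psi_\theta(\theta/2+\epsilon)}\right]. \tag{5}$$

*Suppose instead that the path is transparent at $k_0$: each $T(t_N,t;k)$ is analytic there, has unit modulus for nearby real $k$, and has group delay at most $\tau_0$ at $k_0=2\pi f_0$. Then, for $\epsilon<1/2$ and the same bands,*

$$\bar\delta\le\frac{2}{\pi\,\Delta f\,D}+\frac{8\pi}{1-2\epsilon}\left(\frac{f_0}{\Delta f}\right)^2\frac{\tau_0}{D}. \tag{6}$$

*Proof.* If $\varphi'$ is monotonic and $|\varphi'|\ge\Delta>0$ on $B=[k_1,k_2]$, integration by parts gives

$$\left|\int_Be^{i\varphi}dk\right|\le\frac1{|\varphi'(k_1)|}+\frac1{|\varphi'(k_2)|}+\left|\frac1{\varphi'(k_1)}-\frac1{\varphi'(k_2)}\right|\le\frac2\Delta .$$

By orthogonality of the $w_n$, a segment with $\int\delta\,dt\ge\Delta$ therefore has $L\le2/(|B|\Delta)+\epsilon$.

Choose $\Delta=4/(\theta|B|)$ and let $N=\lfloor D\bar\delta/\Delta\rfloor$. If $N=0$, Eq. (5) already holds. Otherwise, cut the path into $N$ segments with $\int\delta\,dt\ge\Delta$, so that each has $L_j\le\theta/2+\epsilon$. Since $B\subset[0,2k_0]$, we have $R\le|z|$. Equation (2) bounds $N$, and $D\bar\delta<(N+1)\Delta$ gives Eq. (5).

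In the transparent case, fix the segments using $\Delta=4/|B|$. The Cauchy-Riemann equations give

$$\ln|T(t_N,t_j;k_0+ib)|\ge-b\tau_0+O(b^2)$$

for each of the finitely many $j$. Taking $b\to0$ in Eq. (2) yields $N(\tfrac12-\epsilon)\le\pi k_0^2\tau_0/|B|$, which gives Eq. (6). ∎

We now insert the observations, taking $f_0=100$ Hz, $\Delta f\le1$ Hz and $\epsilon\to0$.

**Case A: the catalog template.** We take $\gamma=0$ and adopt Eq. (1) near $f_0$, so that $f_0^2\tau_0/D\le f_g^2/2$. Equation (6) becomes

$$\bar\delta\le\frac{2}{\pi\,\Delta f\,D}+4\pi\left(\frac{f_g}{\Delta f}\right)^2 . \tag{7}$$

We use $D=400$ Mpc, or $4.117\times10^{16}$ s, which is comparable to the distances of the nearest GWTC-1 black holes.

**Case B: amplification and departures from the template.** We take $\gamma=H_0=68\ \mathrm{km\,s^{-1}Mpc^{-1}}$. For sources within 400 Mpc, we assume only that $e^{\gamma\tau}T$ lies within $\eta=0.1$ of $e^{i\chi-i\Omega/k}$ between 30 and 300 Hz. The constant phase $\chi$ is arbitrary. The value of $\eta$ is an allowance that we choose, not a measured quantity.

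The function $F=T-e^{-\gamma\tau+i\chi-i\Omega/k}$ is analytic in the upper half plane. It satisfies $|F|\le2$ everywhere and $|F|\le\eta$ between 30 and 300 Hz. Since $\ln|F|$ is subharmonic,

$$|F(z)|\le2(\eta/2)^p,$$

where $p$ is the Poisson weight of that interval. At $z=2\pi(100+30i)\ \mathrm{s}^{-1}$,

$$p=\frac{\arctan(200/30)+\arctan(70/30)}{\pi}=0.824 .$$

Hence

$$|T(z)|\ge e^{-\gamma D-\Omega b/|z|^2}-2(\eta/2)^p\ge0.906-0.170>0.73 .$$

We apply Eq. (5) with $\theta=0.73$, for which $|z|^2\tau_*=718\ \mathrm{s}^{-1}$ and $\Psi_\theta(\theta/2)=0.0973$.

**Case C: arrival time only.** Cases A and B identify the asymptotic speed of the detected waves with the speed of the front, as the template and Refs. [5–7] do. Here we drop that identification and assume only that nothing outruns gamma rays. We take $\gamma=0$ and a path that is transparent at $f_0$. GW170817 then gives $\tau_0/D\le3\times10^{-15}$ in Eq. (6), with $D\ge26$ Mpc.

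**Table 1.** Upper bounds $\bar\delta\le K/\Delta f^2$ on the path-averaged speed deviation, for any band below 200 Hz with $\Delta f\le1$ Hz.

| Case | $K$ [Hz²] | $\Delta f=0.1$ mHz | $\Delta f=10$ mHz | $\Delta f=1$ Hz |
|---|---|---|---|---|
| A | $2.9\times10^{-16}$ | $2.9\times10^{-8}$ | $2.9\times10^{-12}$ | $2.9\times10^{-16}$ |
| B | $7.9\times10^{-14}$ | $7.9\times10^{-6}$ | $7.9\times10^{-10}$ | $7.9\times10^{-14}$ |
| C | $7.6\times10^{-10}$ | $7.6\times10^{-2}$ | $7.6\times10^{-6}$ | $7.6\times10^{-10}$ |

The results are given in Table 1. At 0.1 mHz, cases A and B improve on the Hulse-Taylor bound [4] by five and three orders of magnitude. They also improve on the $1.3\times10^{-4}$ precision of the double pulsar flux measurement [18], if that is read as a bound on the speed. The pulsar results probe the vicinity of a binary, while ours concern the cosmological background.

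For a step at 1 Hz, case A is already below the deviation of $10^{-15}$ that Ref. [7] forecasts a multiband observation could detect. None of the three cases gives a useful constraint at nanohertz frequencies.

For dark energy, a speed deviation of 1% cannot persist from low frequencies to above about $2\times10^{-7}$ Hz in case A, or $3\times10^{-6}$ Hz in case B. These values are nine and eight orders of magnitude below the nominal cutoff of 260 Hz. Reference [5] estimated a similar hierarchy for a power-law transition. Our result shows that no other transition avoids it.

The dependence on $\Delta f$ is optimal. A massive graviton in a band $[k_1,k_2]$ with $m_g\ll k_1\ll k_2$ has $\delta\simeq\tfrac12(f_g/\Delta f)^2$. The coefficient $4\pi$ in Eq. (7) therefore cannot be reduced by more than a factor of $8\pi$.

## 6 Constraints on the return to the speed of light

Finally, we consider a stationary medium with $\gamma=0$, so that $S$, $T$ and $L$ depend on time only through $\tau$. We say that GR is recovered with asymptotic mass $m\ge0$ if, as $k\to\pm\infty$,

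$$T(\tau;k)-e^{-i[\omega(k)-k]\tau}\to0\ \text{ uniformly in }\tau,\qquad2k\,[\omega(k)-k]\to m^2,$$

with $\omega(k)$ real. In words, a high-frequency wave becomes a single mode whose phase speed approaches 1 as $m^2/2k^2$. A faster approach corresponds to $m=0$.

**Theorem 2.** *If GR is recovered with asymptotic mass $m$, then for every band $B$ and every $\tau>0$,*

$$1-L\le\frac{\pi m^2\tau}{2|B|}. \tag{8}$$

*The constant $\pi/2$ is optimal. If $m=0$, then $S(\tau;k)g=g$ for almost every $k$, so the propagation is luminal and undamped at all frequencies.*

*Proof.* Fix $s>0$ and take $z=ib$. Substitute $k=by$ in the Poisson formula and let $b\to\infty$. Dominated convergence gives, uniformly for $0\le\sigma\le s$,

$$T(\sigma b;ib)\to\int_{-\infty}^\infty\frac{e^{-im^2\sigma/(2y)}}{\pi(1+y^2)}\,dy=e^{-m^2\sigma/2}.$$

For any $\theta<e^{-m^2s/2}$ and large $b$, Theorem 1 thus applies to $N=\lfloor sb/\tau\rfloor$ identical segments of length $\tau$. Divide Eq. (2) by $b$. Since $N/b\to s/\tau$ and $R/b\to1$, we obtain

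$$\frac s\tau\,\Psi_\theta(L)\le\frac{\pi\ln(1/\theta)}{|B|}.$$

Letting $\theta\to e^{-m^2s/2}$ and then $s\to0$ proves Eq. (8).

If $m=0$, the average of $S(\tau;k)g$ over every band has norm 1. These vectors lie in the unit ball, which is strictly convex, so they must be independent of $k$. Since $T\to1$ at large $k$, their common value is $g$.

For optimality, consider a massive graviton, with $\psi=(\partial_th,\partial_xh,mh)$ and $g=(1,-1,0)/\sqrt2$. The right-moving mode has $\omega=\operatorname{sgn}(k)\sqrt{k^2+m^2}$ and carries a fraction $(\omega+k)^2/4\omega^2$ of the weight of $g$. Put $\Omega=m^2\tau/2$ and $k=\Omega y$. As $m\tau\to\infty$, we have $S(\tau;k)g\to e^{-i/y}g$ for each $y\ne0$. For $B=[-Y\Omega,Y\Omega]$ with $Y$ large,

$$\frac{|B|(1-L)}{\Omega}\to\int_{-Y}^{Y}\left[1-\cos(1/y)\right]dy .$$

This integral tends to $\pi$ as $Y\to\infty$, which saturates Eq. (8). ∎

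Theorem 2 excludes the step model of Ref. [7] and the templates of Ref. [6] that fall off faster than $f^{-2}$, for any nonzero size of the transition. A theory that produces such a transition must give up stability or causality in the sense of Sec. 3.
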